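\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={150mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\rat}{\rightarrowtail}
\newcommand{\wn}{\vartriangle}
\newcommand{\wo}{\triangledown}
\newcommand{\uphi}{\phi_{\uparrow}}
\newcommand{\dphi}{\phi^{\downarrow}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\op}{{\rm op}}
\newcommand{\Luk}{\text{\L}}

\begin{document}

\title{Negations on the Fixed Points of Isbell Adjunctions:\\ the Representation Problem for Concept Algebras}
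\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A relation with values in a commutative Girard quantale $Q$ gives rise to an Isbell adjunction, used in formal concept analysis, and to Kan adjunctions, used in rough set theory. The Kan adjunctions of the negated relation equip the fixed points of the Isbell adjunction with two negations. For two truth values the resulting structures are the concept algebras that Wille introduced in 2000. This paper solves their representation problem, in both the crisp and the many-valued setting.

First, concept algebras over any $Q$ are characterized up to isomorphism by two families of infinitary laws and their duals.

Second, if $Q$ is finite or is the {\L}ukasiewicz interval, the finitary versions of these laws characterize the subalgebras of concept algebras. For finite $Q$ these subalgebras form a variety. It has a decidable universal theory, but no equational basis in finitely many variables.

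Finally, we apply the results to crisp contexts. Wille's axioms are incomplete: a weakly dicomplemented lattice with twelve elements embeds into no concept algebra. No finite list of further axioms repairs them, although they suffice for distributive lattices. The equational theory of concept algebras is PSPACE-complete.

\medskip\noindent
{\bf Keywords:} Girard quantale, Isbell adjunction, Kan adjunction, concept algebra, weakly dicomplemented lattice, finite basis problem.
\end{abstract}

\section{Introduction}

We determine the laws obeyed by the concepts of a relation when the Isbell adjunction and the Kan adjunctions act on them together.

\subsection{Isbell adjunctions and Kan adjunctions}

Shen's dissertation \cite{Shen} attaches two complete categories to a distributor $\phi$ between categories enriched over a quantaloid. They consist of the fixed points of the Isbell adjunction and of the Kan adjunction of $\phi$, and they generalize the concept lattices of formal concept analysis and of rough set theory \cite{Bel,LZ}. Every skeletal complete category is of the first kind, $\CM(\phi)$. Over a Girard quantaloid, negation exchanges the two constructions \cite[Section 6.4]{Shen}.

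In the Girard case a single lattice $\CM(\phi)$ is therefore acted on by both kinds of adjunction. The Kan adjunctions of $\neg\phi$ and of its transpose give two order-reversing operations $x^\wn$ and $x^\wo$ on $\CM(\phi)$; see Remark \ref{kan}. Completeness alone no longer describes the resulting structure.

\subsection{The representation problem for concept algebras}

For a crisp relation, $x^\wn$ is the concept generated by the objects outside $x$, and $x^\wo$ is the concept generated by the attributes that $x$ lacks. Wille \cite{Wille} introduced these operations as the negations of a Boolean logic of concepts, and called the resulting structure a \emph{concept algebra}. It satisfies
\begin{itemize}
\item[(W1)] $x^{\wn\wn}\leq x$,
\item[(W2)] $x\leq y$ implies $y^\wn\leq x^\wn$,
\item[(W3)] $(x\wedge y)\vee(x\wedge y^\wn)=x$,
\end{itemize}
and the order duals of these laws for $\wo$. A bounded lattice with two such operations is a \emph{weakly dicomplemented lattice}. The representation problem, which asks for an analogue of Stone's theorem, has three parts \cite{Kwuida,KM}.
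\begin{itemize}
\item[(P1)] Which weakly dicomplemented lattices are isomorphic to concept algebras?
\item[(P2)] Which equations generate the equational theory of concept algebras?
\item[(P3)] Does every weakly dicomplemented lattice embed into a concept algebra?
\end{itemize}

Kwuida \cite{Kwuida} proved a prime ideal theorem and obtained from it a lattice embedding into a concept algebra. That embedding respects the negations only up to inequalities. Ganter and Kwuida studied the representable operations on finite lattices \cite{GK1}, and proved that finite distributive weakly dicomplemented lattices are concept algebras \cite{GK2}. Kwuida and Machida \cite{KM} showed that a complete weakly dicomplemented lattice need not be isomorphic to a concept algebra. They singled out the finite case and the distributive case as the next ones to settle. A representation by relational frames, in place of contexts, is given in \cite{DKO}. To our knowledge (P2) and (P3) have remained open, even for finite lattices.

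\subsection{Representation theorems}

Let $Q$ be a non-trivial commutative Girard quantale. In Section \ref{char} we write down two families of laws, (D) and (N). Together with their duals they give the following results.
\begin{itemize}
\item[(1)] For every $Q$, the infinitary laws characterize concept algebras up to isomorphism (Theorem \ref{iso}).
\item[(2)] If $Q$ is finite or is the {\L}ukasiewicz interval, the finitary laws characterize the subalgebras of concept algebras (Theorem \ref{embed}).
\item[(3)] If $Q$ is finite, these subalgebras form a variety with a decidable universal theory (Corollary \ref{variety} and Proposition \ref{fmp}). This variety has no basis in finitely many variables, and no finite first-order axiomatization (Theorem \ref{nfb}).
\end{itemize}
We do not know an analogue of (2) for all infinite $Q$.

Several ingredients come from earlier work. Primary filters and the context they form are Kwuida's \cite{Kwuida} in the crisp case, and their finite counterparts appear in \cite{GK1}. Contexts of enriched filters and ideals are used for canonical extensions by Kurz and Tzimoulis \cite{KT}. Proving (3) by means of algebras that are only locally representable follows Monk's strategy for relation algebras \cite{Monk}. The law (N), its completeness and the algebras of Section \ref{basis} are the new points.

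\subsection{Applications in formal concept analysis}

Section \ref{crisp} treats two truth values, where (1) answers (P1). The answer to (P2) is that one must add to Wille's axioms the equations
\begin{equation}\tag{N$_n$}
\Big(\bv_{\ep\in S}z^\ep\Big)^\wn\leq\bv_{\ep\notin S}z^\ep\qquad(S\subseteq\{0,1\}^n,\ n\geq1)
\end{equation}
and their duals. Here $z^\ep$ is the meet of the $z_i$ with $\ep_i=1$ and the $z_i^\wn$ with $\ep_i=0$. For $n\geq2$, the law (N$_n$) is independent of the preceding ones. The answer to (P3) is negative for finite lattices and positive for distributive lattices. We also show that the equational theory is PSPACE-complete.

\section{Preliminaries}

This section fixes the notation. General references are \cite{Shen,Stubbe}.

\subsection{Girard quantales and $Q$-lattices}

Throughout, $(Q,\with,e)$ is a commutative unital quantale with implication $\to$ and with bounds $\bot\neq\top$. We assume that $Q$ is \emph{Girard}: an element $d$ is given such that $\neg a=a\to d$ satisfies $\neg\neg a=a$. Then $\neg$ reverses the order, $\neg d=e$, and $a\to b=\neg b\to\neg a$.

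Examples are the two-element Boolean algebra $\mathbf 2$, the finite MV-algebras, and the \emph{{\L}ukasiewicz interval} $\Luk=[0,1]$ with $a\with b=\max\{0,a+b-1\}$ and $d=0$.

\begin{defn}
A \emph{$Q$-lattice} is a bounded lattice $L$ with unary operations $a\otimes-$ and $a\rat-$ for $a\in Q$, such that
\begin{itemize}
\item[(1)] $a\otimes x\leq y\iff x\leq a\rat y$;
\item[(2)] $e\otimes x=x$ and $(a\with b)\otimes x=a\otimes(b\otimes x)$;
\item[(3)] for all $x,y$ there is $L(x,y)\in Q$ with $a\otimes x\leq y\iff a\leq L(x,y)$.
\end{itemize}
It is \emph{complete} if its underlying lattice is complete.
\end{defn}

The values $L(x,y)$ make $L$ a skeletal $Q$-category with tensors $\otimes$ and cotensors $\rat$. Complete $Q$-lattices are the skeletal complete $Q$-categories \cite[Section 3.5]{Shen}. The definition gives
\begin{equation}\label{hom}
\begin{gathered}
L\Big(u,\bw_i x_i\Big)=\bw_iL(u,x_i),\qquad L\Big(\bv_i u_i,x\Big)=\bw_iL(u_i,x),\\
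L(a\otimes u,x)=a\to L(u,x)=L(u,a\rat x),
\end{gathered}
\end{equation}
whenever the meet or join in $L$ exists.

If $Q$ is finite, then $Q$-lattices form a variety. Indeed, (1) says that the operations are monotone and $a\otimes(a\rat x)\leq x\leq a\rat(a\otimes x)$. Given (1), condition (3) says that $\bot\otimes x=0$ and $(a\vee b)\otimes x=(a\otimes x)\vee(b\otimes x)$.

\begin{defn}
A \emph{$Q$-lattice with negations} is a $Q$-lattice $L$ with two order-reversing unary operations $\wn$ and $\wo$. Its \emph{dual} $L^\op$ is obtained by reversing the order and exchanging $\otimes$ with $\rat$, and $\wn$ with $\wo$.
\end{defn}

Subalgebras, embeddings and isomorphisms always refer to all the operations $0,1,\wedge,\vee,\otimes,\rat,\wn,\wo$.

\subsection{Concept algebras}

A \emph{context} is a map $\phi:A\times B\to Q$, where $A$ is a set of objects and $B$ a set of attributes. Its Isbell adjunction is given by
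$$\uphi(\mu)(m)=\bw_{g\in A}\mu(g)\to\phi(g,m),\qquad\dphi(\lam)(g)=\bw_{m\in B}\lam(m)\to\phi(g,m)$$
for $\mu\in Q^A$ and $\lam\in Q^B$. A \emph{concept} $x$ consists of an \emph{extent} $\mu_x$ and an \emph{intent} $\lam_x$ with $\lam_x=\uphi(\mu_x)$ and $\mu_x=\dphi(\lam_x)$. Either component determines the other. The concepts form a complete $Q$-lattice $\CM(\phi)$, in which
\begin{equation}\label{ops}
\mu_{\bw x_i}=\bw\mu_{x_i},\quad\mu_{a\rat x}=a\to\mu_x,\quad\lam_{\bv x_i}=\bw\lam_{x_i},\quad\lam_{a\otimes x}=a\to\lam_x
\end{equation}
pointwise, and
$$\CM(\phi)(x,y)=\bw_{g}\mu_x(g)\to\mu_y(g)=\bw_m\lam_y(m)\to\lam_x(m).$$

\begin{defn}
The \emph{concept algebra} $\CC(\phi)$ is $\CM(\phi)$ with the negations defined by
\begin{equation}\label{neg}
\lam_{x^\wn}=\uphi(\neg\mu_x),\qquad\mu_{x^\wo}=\dphi(\neg\lam_x).
\end{equation}
\end{defn}

For $Q=\mathbf2$ this is Wille's definition. Transposing the context replaces $\CC(\phi)$ by its dual.

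\begin{rem}\label{kan}
The right adjoint in the Kan adjunction of $\psi:A\times B\to Q$ is $\psi_*(\mu)(m)=\bw_g\psi(g,m)\to\mu(g)$. By contraposition, (\ref{neg}) reads
$$\lam_{x^\wn}=(\neg\phi)_*(\mu_x),\qquad\mu_{x^\wo}=(\neg\phi^\op)_*(\lam_x),$$
where $\neg\phi$ is taken pointwise and $\phi^\op$ is the transpose. So the two negations are the lower approximations of rough set theory, applied to extents and to intents.
\end{rem}

For $g\in A$, let $\gamma g$ be the concept with intent $\phi(g,-)$. Then $\CM(\phi)(\gamma g,x)=\mu_x(g)$. For each $\nu\in Q^A$, the concept $\bv_g\nu(g)\otimes\gamma g$ has intent $\uphi(\nu)$ by (\ref{ops}). Hence
\begin{equation}\label{gen}
x=\bv_{g\in A}\mu_x(g)\otimes\gamma g,\qquad x^\wn=\bv_{g\in A}\neg\mu_x(g)\otimes\gamma g.
\end{equation}

\section{Characterizations of concept algebras}\label{char}

The objects of a context are not visible in its concept algebra. In this section we approximate them by terms, called cells, and use the cells to characterize concept algebras.

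\subsection{Cells and their laws}

A \emph{cover} of $Q$ is a set $P$ of non-empty intervals $p=[p^-,p^+]$ whose union is $Q$. The cover by all singletons is denoted by $P_0$, and we identify it with $Q$.

Let $L$ be a $Q$-lattice with negations, $P$ a cover and $I$ a non-empty set. Assume that $L$ is complete, or that both $P$ and $I$ are finite. For a family $z=(z_i)_{i\in I}$ in $L$ and $\ep\in P^I$, define the \emph{cell}
$$z^\ep=\bw_{i\in I}\big((\ep_i^-\rat z_i)\wedge(\neg\ep_i^+\rat z_i^\wn)\big).$$
Thus
\begin{equation}\label{cell}
u\leq z^\ep\iff\ep_i^-\leq L(u,z_i)\ \text{and}\ \neg\ep_i^+\leq L(u,z_i^\wn)\ \text{for all }i\in I.
\end{equation}

\begin{defn}
We say that $L$ \emph{satisfies $\Sigma(P,I)$} if the inequalities
\begin{gather}
z_j\leq\bv_{\ep\in P^I}\ep_j^+\otimes z^\ep,\tag{D}\\
\Big(\bv_{\ep\in P^I}\sigma(\ep)\otimes z^\ep\Big)^\wn\leq\bv_{\ep\in P^I}\neg\sigma(\ep)\otimes z^\ep\tag{N}
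\end{gather}
hold both in $L$ and in $L^\op$, for all families $z$, all $j\in I$ and all maps $\sigma:P^I\to Q$.
\end{defn}

\begin{prop}\label{sound}
Every concept algebra satisfies $\Sigma(P,I)$ for all $P$ and $I$.
\end{prop}

\begin{proof}
Fix a family $z$ in $\CC(\phi)$. For each object $g$ choose $\ep^g\in P^I$ such that $\mu_{z_i}(g)\in\ep^g_i$ for all $i$. By (\ref{gen}) we have $\neg\mu_{z_i}(g)\leq\mu_{z_i^\wn}(g)$, so $\gamma g\leq z^{\ep^g}$ by (\ref{cell}). Therefore
$$z_j=\bv_g\mu_{z_j}(g)\otimes\gamma g\leq\bv_g(\ep^g_j)^+\otimes z^{\ep^g},$$
which gives (D).

For (N), put $u=\bv_\ep\sigma(\ep)\otimes z^\ep$. Then $\sigma(\ep^g)\otimes\gamma g\leq u$, that is, $\sigma(\ep^g)\leq\mu_u(g)$. Hence
$$u^\wn=\bv_g\neg\mu_u(g)\otimes\gamma g\leq\bv_g\neg\sigma(\ep^g)\otimes z^{\ep^g}.$$
The laws in the dual follow by transposing $\phi$.
\end{proof}

\subsection{Complete $Q$-lattices with negations}

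An element $p$ of a $Q$-lattice with negations $L$ is \emph{primary} if $\neg L(p,x)\leq L(p,x^\wn)$ for all $x\in L$.

\begin{thm}\label{iso}
For a complete $Q$-lattice with negations $L$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $L$ is isomorphic to a concept algebra.
\item[\rm(2)] $L$ satisfies $\Sigma(P_0,I)$ for every non-empty set $I$.
\item[\rm(3)] $L$ satisfies $\Sigma(P_0,I)$ for $I=L$.
\item[\rm(4)] Both in $L$ and in $L^\op$, every $x$ satisfies
$$x=\bv_{p\ {\rm primary}}L(p,x)\otimes p,\qquad x^\wn=\bv_{p\ {\rm primary}}\neg L(p,x)\otimes p.$$
\end{itemize}
\end{thm}

\begin{proof}
(1)$\Longrightarrow$(2) is Proposition \ref{sound}, and (2)$\Longrightarrow$(3) is trivial.

(3)$\Longrightarrow$(4): In both formulas the inequality $\geq$ follows from the definitions. Let $z$ be the family of all elements of $L$. Every cell $p=z^\ep$ is primary, because (\ref{cell}) gives
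$$L(p,x)\geq\ep_x,\qquad L(p,x^\wn)\geq\neg\ep_x\geq\neg L(p,x).$$
The first formula now follows from (D). For the second, put $\sigma(\ep)=L(z^\ep,x)$ and $u=\bv_\ep\sigma(\ep)\otimes z^\ep$. Then $u\leq x$, and (N) gives
$$x^\wn\leq u^\wn\leq\bv_\ep\neg L(z^\ep,x)\otimes z^\ep.$$
The same argument applies to $L^\op$.

(4)$\Longrightarrow$(1): Let $A$ and $B$ be the sets of primary elements of $L$ and of $L^\op$. Put $\phi(g,m)=L(g,m)$, $\mu_x=L(-,x)|_A$ and $\lam_x=L(x,-)|_B$. By (\ref{hom}) and (4),
$$\uphi(\mu_x)=\lam_x,\quad\uphi(\neg\mu_x)=\lam_{x^\wn},\quad\dphi(\lam_x)=\mu_x,\quad\dphi(\neg\lam_x)=\mu_{x^\wo},$$
and $L(x,y)=\bw_g\mu_x(g)\to\mu_y(g)$. So $x\mapsto(\mu_x,\lam_x)$ is a fully faithful map $L\to\CC(\phi)$ that preserves both negations. It is surjective, since a concept $(\mu,\lam)$ is the image of $\bv_g\mu(g)\otimes g$. Hence it is an isomorphism.
\end{proof}

Apart from the negations, the last step is the characterization of $\CM(\phi)$ by dense functors in \cite[Section 5.4]{Shen}.

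\section{Embeddings into concept algebras}

In this section, $Q$ is either finite or equal to $\Luk$. We give $Q$ the discrete or the usual topology. Then $Q$ is compact Hausdorff, its order is closed, and $\wedge,\with,\to,\neg$ are continuous. For $n\geq1$ we put
$$P_n=\begin{cases}P_0,&Q\text{ finite},\\ \{[\frac{i-1}n,\frac in]:1\leq i\leq n\},&Q=\Luk.\end{cases}$$

\subsection{Primary filters}

\begin{defn}
Let $L$ be a $Q$-lattice with negations. A \emph{filter} of $L$ is a map $F:L\to Q$ with
$$F(1)=\top,\quad F(x\wedge y)=F(x)\wedge F(y),\quad F(a\rat x)=a\to F(x).$$
It is \emph{primary} if $\neg F(x)\leq F(x^\wn)$ for all $x$. A (primary) \emph{ideal} of $L$ is a (primary) filter of $L^\op$. For a filter $F$ and an ideal $J$ we put
$$\langle F,J\rangle=\bv_{x\in L}F(x)\with J(x).$$
\end{defn}

By (\ref{hom}), each $L(u,-)$ is a filter and each $L(-,u)$ is an ideal. Since $x\leq L(x,y)\rat y$ and $L(x,y)\otimes x\leq y$, all filters $F$ and ideals $J$ satisfy
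\begin{equation}\label{functor}
F(x)\with L(x,y)\leq F(y),\qquad L(x,y)\with J(y)\leq J(x).
\end{equation}

\begin{lem}\label{sep}
Suppose that $L$ satisfies $\Sigma(P_n,I)$ for all $n\geq1$ and all finite $I$. Then for every ideal $J$ and every $x\in L$,
$$\text{\rm(i)}\ \ J(x)=\bw_F F(x)\to\langle F,J\rangle,\qquad\text{\rm(ii)}\ \ J(x^\wn)=\bw_F\neg F(x)\to\langle F,J\rangle,$$
where $F$ ranges over the primary filters.
\end{lem}

\begin{proof}
The inequalities $\leq$ follow from the definition of $\langle F,J\rangle$ and from $\neg F(x)\leq F(x^\wn)$.

We prove the reverse inequalities together. Put $y=x$ in case (i), and $y=x^\wn$ in case (ii). Let $a\not\leq J(y)$. We construct a primary filter $F$ for which the corresponding term of the meet is not above $a$.

Let $C=\{c\in Q:a\not\leq c\}$ if $Q$ is finite, and $C=[0,J(y)]$ if $Q=\Luk$. In both cases $C$ is a closed lower set and $a\notin C$. Moreover, every non-empty finite family in $Q$ whose meet is below $J(y)$ has a member in $C$.

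{\bf Step 1.} Choice of cells. Let $T$ be the directed set of pairs $t=(Z,n)$, where $Z$ is a finite subset of $L$ containing $x$ and $n\geq1$. Fix such a $t$, and let $z$ be the family of the elements of $Z$. For $\ep\in P_n^Z$ put
$$s(\ep)=\ep_x^+\ \text{ in case (i)},\qquad s(\ep)=\neg L(z^\ep,x)\ \text{ in case (ii)}.$$
We claim that $y\leq\bv_\ep s(\ep)\otimes z^\ep$. In case (i) this is (D). In case (ii), the element $u=\bv_\ep L(z^\ep,x)\otimes z^\ep$ lies below $x$. So $x^\wn\leq u^\wn$, and the claim follows from (N).

The join is finite, so applying $J$ gives $\bw_\ep(s(\ep)\to J(z^\ep))\leq J(y)$. Hence we can choose $\ep^t\in P_n^Z$ such that $u_t=z^{\ep^t}$ and $s_t=s(\ep^t)$ satisfy
\begin{equation}\label{choice}
s_t\to J(u_t)\in C.
\end{equation}

{\bf Step 2.} The filter. Fix an ultrafilter on $T$ containing all the sets $\{t':t'\geq t\}$, and take all limits along it. Define
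$$F(w)=\lim L(u_t,w)\qquad(w\in L).$$
Each $L(u_t,-)$ is a filter and the operations of $Q$ are continuous, so $F$ is a filter.

For a given $w$, the interval $\ep^t_w$ is defined for all sufficiently large $t$. Its two endpoints have a common limit $c_w$, by the choice of the covers $P_n$. From (\ref{cell}) we obtain
$$F(w)\geq c_w,\qquad F(w^\wn)\geq\neg c_w\geq\neg F(w).$$
Thus $F$ is primary.

{\bf Step 3.} The estimate. By (\ref{functor}), $L(u_t,w)\with J(w)\leq J(u_t)$ for all $w$ and $t$. Taking the limit, and then the join over $w$, gives $\langle F,J\rangle\leq\lim J(u_t)$.

Put $r=F(x)$ in case (i), and $r=\neg F(x)$ in case (ii). In case (i) we have $\lim s_t=c_x\leq r$, and in case (ii) we have $\lim s_t=r$. Hence
$$r\to\langle F,J\rangle\leq\lim s_t\to\lim J(u_t)=\lim\big(s_t\to J(u_t)\big).$$
The right-hand side lies in $C$ by (\ref{choice}). Therefore $a\not\leq r\to\langle F,J\rangle$.
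\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{embed}
Let $Q$ be finite or equal to $\Luk$. A $Q$-lattice with negations embeds into a concept algebra if and only if it satisfies $\Sigma(P_n,I)$ for all $n\geq1$ and all finite $I$.
\end{thm}

\begin{proof}
{\bf Necessity.} These laws are inequalities between finitary terms. They hold in concept algebras by Proposition \ref{sound}, and hence in their subalgebras.

{\bf Sufficiency.} Let $A$ be the set of primary filters of $L$ and $B$ the set of its primary ideals. Put $\phi(F,J)=\langle F,J\rangle$. For $x\in L$, define $\mu_x(F)=F(x)$ and $\lam_x(J)=J(x)$. Lemma \ref{sep}, applied to $L$ and to $L^\op$, says that
$$\uphi(\mu_x)=\lam_x,\quad\uphi(\neg\mu_x)=\lam_{x^\wn},\quad\dphi(\lam_x)=\mu_x,\quad\dphi(\neg\lam_x)=\mu_{x^\wo}.$$
So $h(x)=(\mu_x,\lam_x)$ is a concept, and $h:L\to\CC(\phi)$ preserves both negations. By (\ref{ops}), it preserves $1,\wedge,\rat$ because the elements of $A$ are filters. It preserves $0,\vee,\otimes$ because the elements of $B$ are ideals.

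Finally, (\ref{functor}) gives $\langle F,L(-,y)\rangle=F(y)$. Lemma \ref{sep}(i) for the ideal $L(-,y)$ then yields
$$L(x,y)=\bw_{F\in A}F(x)\to F(y).$$
Thus $h$ is fully faithful, and in particular injective.
\end{proof}

\begin{cor}\label{variety}
Let $Q$ be finite. The algebras that embed into concept algebras form a variety $\CV_Q$. Among $Q$-lattices with negations it is defined by the laws $\Sigma(P_0,I)$ with $I$ finite. Every finite member of $\CV_Q$ is isomorphic to a concept algebra.
\end{cor}

\begin{proof}
All the conditions involved are equational, so the first two claims follow from Theorem \ref{embed}. A finite member satisfies condition (3) of Theorem \ref{iso}.
\end{proof}

\begin{prop}\label{fmp}
Let $Q$ be finite. A universal sentence with $k$ subterms that fails in $\CV_Q$ fails in the concept algebra of a context with at most $|Q|^k$ objects and at most $|Q|^k$ attributes. Consequently, the universal theory of $\CV_Q$ is decidable.
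\end{prop}

\begin{proof}
The sentence fails under some assignment in some $\CC(\phi)$. Let $X$ be the set of values of its subterms. Write $g\sim g'$ if $\mu_x(g)=\mu_x(g')$ for all $x\in X$, and $m\sim m'$ if $\lam_x(m)=\lam_x(m')$ for all $x\in X$. Define a context on the equivalence classes by
$$\psi([g],[m])=\bw\{\phi(g',m'):g'\sim g,\ m'\sim m\}.$$
If $\mu\in Q^A$ is constant on classes, then $\psi_\uparrow(\mu)([m])=\bw_{m'\sim m}\uphi(\mu)(m')$. So $\psi_\uparrow(\mu)=\uphi(\mu)$ whenever $\uphi(\mu)$ is also constant on classes. The dual statement holds for $\psi^\downarrow$.

It follows that each $x\in X$ is also a concept of $\psi$, and distinct elements of $X$ remain distinct. By (\ref{ops}) and (\ref{neg}), every instance of an operation with arguments and value in $X$ is unchanged. Hence the sentence fails in $\CC(\psi)$.
\end{proof}

\section{Absence of a finite basis}\label{basis}

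In this section we construct algebras that are not representable, although all their subalgebras with few generators are. Until Lemma \ref{local}, $Q$ is arbitrary.

\subsection{A context of parity vectors}

Fix $N\geq3$ and write $[N]=\{1,\dots,N\}$. Let $E$ be the set of vectors in $\{0,1\}^N$ with an even number of ones. We use two properties of $E$:
\begin{itemize}
\item[(E1)] any values on at most $N-1$ coordinates extend to a vector in $E$;
\item[(E2)] distinct vectors in $E$ differ in at least two coordinates.
\end{itemize}
Consider the context with objects $E$, attributes $[N]\times\{0,1\}$ and
$$\phi(g,(i,b))=\begin{cases}d,&g_i=b,\\\top,&g_i\neq b.\end{cases}$$
For $\mu\in Q^E$ put
$$\mu^\sharp(i,b)=\bv_{g_i=b}\mu(g),\qquad\mu^\flat(i,b)=\bw_{g_i=b}\mu(g).$$
Then $\uphi(\mu)=\neg\mu^\sharp$ and $\dphi(\lam)(g)=\bw_i\neg\lam(i,g_i)$. So the extents are exactly the maps
\begin{equation}\label{extent}
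\mu(g)=\bw_{i\in[N]}r(i,g_i),\qquad r:[N]\times\{0,1\}\to Q,
\end{equation}
and for an extent $\mu$ one may take $r=\mu^\sharp$.

We identify concepts with their extents and write $L=\CM(\phi)$. We keep the operation $\wo$ of $\CC(\phi)$, but change the other negation. For a non-empty set $D\subseteq[N]$, define
\begin{equation}\label{negD}
\mu^{\wn_D}(g)=\bw_{i\in D}\neg\mu^\flat(i,g_i).
\end{equation}
This map has the form (\ref{extent}), and $\wn_D$ reverses the order. Hence $L_D=(L,\wn_D,\wo)$ is a $Q$-lattice with negations.

\begin{lem}\label{good}
If $1\leq|D|\leq N-2$, then $L_D$ is isomorphic to a concept algebra.
\end{lem}

\begin{proof}
Extend $\phi$ to a context $\psi$ by adding an object $h$ for each $h\in\{0,1\}^D$, with
$$\psi(h,-)=\bw\{\phi(g,-):g\in E,\ g|_D=h\}.$$
Since $|D|\leq N-2$, property (E1) shows that $\psi(h,(i,b))$ equals $\top$ if $i\in D$ and $h_i\neq b$, and equals $d$ otherwise.

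The new rows are meets of old rows, so $\phi$ and $\psi$ have the same intents. The set of intents determines the $Q$-lattice structure. It also determines $\wo$, because $\lam_{x^\wo}$ is the least intent above $\neg\lam_x$. The extent in $\psi$ corresponding to $\mu\in L$ is given on the new objects by $\mu(h)=\bw_{g|_D=h}\mu(g)$.

By (\ref{neg}), the intent of $\mu^\wn$ in $\CC(\psi)$ sends $(i,b)$ to the meet of the values $\mu(o)$ over all objects $o$ with $\psi(o,(i,b))=d$. This meet is $\mu^\flat(i,b)$ if $i\in D$, and it is $\bw_{g\in E}\mu(g)$ if $i\notin D$. Hence the extent of $\mu^\wn$ sends $g\in E$ to
$$\bw_{i\in D}\neg\mu^\flat(i,g_i)\wedge\neg\bw_{g'\in E}\mu(g').$$
The last term lies above each of the others. So this extent is $\mu^{\wn_D}$.
\end{proof}

\begin{lem}\label{bad}
If $D=[N-1]$, then $L_D$ is not isomorphic to a concept algebra.
\end{lem}

\begin{proof}
Write $\wn$ for $\wn_D$. Put $H_{i,b}=\phi(-,(i,b))$. Let $K_{i,b}(g)$ be $e$ if $g_i=b$, and $\bot$ otherwise. Both maps have the form (\ref{extent}), and $\neg L(p,H_{i,b})=p^\sharp(i,b)$ for all $p\in L$.

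By (E1), the map $H_{i,b}^\flat$ has the value $\top$ at $(i,1-b)$ and the value $d$ elsewhere. So (\ref{negD}) gives
$$H_{i,b}^\wn=K_{i,b}\quad(i<N),\qquad H_{N,b}^\wn(g)=e\quad(g\in E).$$

Let $p$ be primary. Then $p^\sharp(i,b)\with p(g)\leq H_{i,b}^\wn(g)$ for all $i$, $b$ and $g$. By (E2), distinct vectors $g,g'\in E$ differ in some coordinate $i<N$. Taking $b=g'_i$ gives $p(g')\with p(g)=\bot$. Therefore $p^\sharp(N,0)\with p(g)$ equals $\bot$ if $g_N=1$, and it is at most $e$ for every $g$. This means that $p^\sharp(N,0)\leq L(p,K_{N,0})$, that is,
$$\neg L(p,H_{N,0})\otimes p\leq K_{N,0}.$$

If $L_D$ were isomorphic to a concept algebra, Theorem \ref{iso}(4) would give $H_{N,0}^\wn\leq K_{N,0}$. This is false at every $g$ with $g_N=1$, since $e\neq\bot$.
\end{proof}

\subsection{Subalgebras with few generators}

\begin{lem}\label{local}
Let $Q$ be finite, $k\geq1$, $N-1>|Q|^{2k}$ and $D=[N-1]$. Then every subalgebra of $L_D$ generated by $k$ elements embeds into a concept algebra.
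\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_k$ be the generators. By the pigeonhole principle there are $i\neq j$ in $D$ with $\mu_l^\sharp(i,-)=\mu_l^\sharp(j,-)$ for all $l\leq k$.

Exchanging the coordinates $i$ and $j$ preserves $E$, $\phi$ and $D$. So it induces an automorphism $\tau$ of $L_D$. By (\ref{extent}), $\tau$ fixes the generators. It therefore fixes every element $\mu$ of the subalgebra, and $r=\mu^\sharp$ satisfies $r(i,-)=r(j,-)$.

By (\ref{extent}) and (E1),
$$\mu^\flat(i,b)=r(i,b)\wedge\bw_{l\neq i}\big(r(l,0)\wedge r(l,1)\big).$$
The missing value $r(i,1-b)$ equals $r(j,1-b)$, which does occur in this meet. Hence $\mu^\flat(i,b)$ is the meet of all values of $r$, and it lies below every $\mu^\flat(l,c)$. So the term with index $i$ in (\ref{negD}) can be omitted.

Thus $\wn_D$ and $\wn_{D\setminus\{i\}}$ agree on the subalgebra. It is therefore a subalgebra of $L_{D\setminus\{i\}}$, and Lemma \ref{good} applies.
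\end{proof}

\begin{thm}\label{nfb}
Let $Q$ be finite. For every $k$ there is a finite algebra outside $\CV_Q$ all of whose $k$-generated subalgebras lie in $\CV_Q$. Consequently, $\CV_Q$ cannot be axiomatized by universal sentences in a bounded number of variables, nor by finitely many first-order sentences.
\end{thm}

\begin{proof}
Take the algebra of Lemma \ref{local}. It is finite, so it lies outside $\CV_Q$ by Lemma \ref{bad} and Corollary \ref{variety}. It satisfies every universal sentence in $k$ variables that holds in $\CV_Q$, because such a sentence is tested in $k$-generated subalgebras.

If finitely many first-order sentences axiomatized $\CV_Q$, then by compactness finitely many equations would do so. This has just been excluded.
\end{proof}

\section{Applications in formal concept analysis}\label{crisp}

Now let $Q=\mathbf2$. A $Q$-lattice is just a bounded lattice, a context is a relation, and extents are sets of objects. For the cover $P_0$ the cells are the terms $z^\ep$ of the introduction, and (N) for $I=[n]$ is (N$_n$).

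\subsection{Weakly dicomplemented lattices}

\begin{thm}\label{wille}
A bounded lattice with two unary operations embeds into a concept algebra if and only if it is weakly dicomplemented and satisfies {\rm(N$_n$)} and its dual for all $n\geq1$. These axioms generate the equational theory of concept algebras.
\end{thm}

\begin{proof}
Axiom (W1) is an instance of (N$_1$), and (W2) says that $\wn$ reverses the order. Axiom (W3) is the law (D) for two variables. Conversely, (D) for any finite number of variables follows by applying (W3) repeatedly. The same holds in the dual. The claim is therefore Corollary \ref{variety}.
\end{proof}

\begin{thm}\label{strict}
For each $n\geq2$ there is a finite weakly dicomplemented lattice that satisfies all the dual laws and {\rm(N$_k$)} for $k<n$, but does not satisfy {\rm(N$_n$)}. It embeds into no concept algebra.
\end{thm}

\begin{proof}
Take $L_D$ with $N=n+1$ and $D=[n]$. Its elements are the intersections of the \emph{halves} $\{g\in E:g_i=b\}$, including the empty intersection $E$. The halves are pairwise incomparable by (E1), so they are the coatoms. By (\ref{negD}), $\wn_D$ exchanges the two halves of each coordinate $i\leq n$, sends $E$ to $\emptyset$, and sends every other element to $E$.

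Axioms (W1) and (W2) are clear from this description. Axiom (W3) holds because $y\cup y^{\wn_D}=E$ for all $y$. The dual laws involve only the lattice operations and $\wo$, which are those of $\CC(\phi)$.

Let $z_1,\dots,z_k\in L$ with $k<n$. Choose $i\in D$ such that no $z_l$ is a half of coordinate $i$, and put $D'=D\setminus\{i\}$. The cells of $z$ are the same in $L_D$ and in $L_{D'}$. Moreover $u^{\wn_D}\leq u^{\wn_{D'}}$ for all $u$, by (\ref{negD}). Since (N$_k$) holds in $L_{D'}$ by Lemma \ref{good}, it holds for $z$ in $L_D$.

Finally, put $z_i=\{g:g_i=1\}$ for $i\leq n$. The cell $z^\ep$ consists of the unique vector of $E$ that extends $\ep$. Let $S$ be the set of those $\ep$ with an even number of ones. The two joins in (N$_n$) are then the halves $\{g:g_N=0\}$ and $\{g:g_N=1\}$. The negation of the first is $E$, so (N$_n$) fails.
\end{proof}

\begin{exmp}
For $n=2$ the lattice has twelve elements: the subsets of $\{a,b,c,d\}$ of size $0$, $1$, $2$ or $4$. The operation $\wn$ exchanges $ab$ with $cd$, and $ac$ with $bd$. It sends $1$ to $0$, and all other elements to $1$. Every concept algebra satisfies
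$$\big((x\wedge y)\vee(x^\wn\wedge y^\wn)\big)^\wn\leq(x\wedge y^\wn)\vee(x^\wn\wedge y).$$
Here, for $x=ab$ and $y=ac$, the left-hand side is $(ad)^\wn=1$ and the right-hand side is $bc$.
\end{exmp}

The next theorem removes the finiteness assumption from the representation in \cite{GK2}, with embedding in place of isomorphism.

\begin{thm}
Every distributive weakly dicomplemented lattice embeds into a concept algebra.
\end{thm}

\begin{proof}
By Theorem \ref{wille} and duality it suffices to verify (N$_n$). Write $x\mathrel{R}y$ if $x^\wn\leq y$. By (W1) and (W2), the relation $R$ is symmetric. For fixed $x$, the set of $y$ with $x\mathrel{R}y$ is a principal filter. Also $z\mathrel{R}z^\wn$, and $z\vee z^\wn=1$ by (W3).

Let $u=\bv_{\ep\in S}z^\ep$ and $v=\bv_{\ep\notin S}z^\ep$. Call the formal expressions $z_i$ and $z_i^\wn$ \emph{literals}. By distributivity, $u$ is a finite meet of joins $\bv C$, where each $C$ is a set of literals containing a literal of $z^\ep$ for every $\ep\in S$. Likewise $v$ is a finite meet of joins $\bv C'$, where each $C'$ contains a literal of $z^\ep$ for every $\ep\notin S$.

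For any such $C$ and $C'$, the union $C\cup C'$ contains both $z_i$ and $z_i^\wn$ for some $i$. Otherwise some cell would avoid all its literals. If the two literals lie in the same set, the join of that set is $1$. If not, one of the two joins lies above $z_i$ and the other above $z_i^\wn$. In either case $\bv C\mathrel{R}\bv C'$.

Taking meets on each side gives $u\mathrel{R}v$, which is (N$_n$).
\end{proof}

\subsection{Complexity of the equational theory}

We use two results from modal logic. Satisfiability in the basic tense logic $K_t$, interpreted on arbitrary frames, is in PSPACE \cite{Spaan}. Satisfiability of modal formulas on reflexive symmetric frames is PSPACE-complete \cite{CL}. The use of such frames for a negation goes back to Goldblatt's semantics of orthologic \cite{Gold}.

\begin{thm}
Deciding whether an equation holds in all crisp concept algebras is PSPACE-complete.
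\end{thm}

\begin{proof}
For a context, write $g\mathrel{R}m$ if the object $g$ does \emph{not} have the attribute $m$. Call objects $g,g'$ \emph{adjacent} if $g\mathrel{R}m$ and $g'\mathrel{R}m$ for some $m$. The definitions give the following two facts.
\begin{itemize}
\item[(a)] The least extent containing a set $X$ consists of those $g$ such that every $m$ with $g\mathrel{R}m$ satisfies $g'\mathrel{R}m$ for some $g'\in X$.
\item[(b)] The extent of $x^\wo$ consists of the objects that are adjacent to no object of $x$.
\end{itemize}

{\bf Upper bound.} Let $\Box$ be the box along $R$, and let $\blacksquare$ and $\blacklozenge$ be the box and diamond along its converse. Translate terms by
\begin{gather*}
p^*=\Box\blacklozenge p,\quad 0^*=\Box\blacklozenge\,{\rm false},\quad 1^*={\rm true},\quad(s\wedge t)^*=s^*\wedge t^*,\\
(s\vee t)^*=\Box\blacklozenge(s^*\vee t^*),\quad(t^\wn)^*=\Box\blacklozenge\neg t^*,\quad(t^\wo)^*=\Box\blacksquare\neg t^*.
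\end{gather*}
A context gives a frame on the disjoint union of its objects and attributes. Conversely, a frame $(W,R)$ gives a context with $W$ as the set of objects and as the set of attributes. In both cases, by (a) and (b), the extent of $t$ is the set of objects at which $t^*$ is true. Hence $s=t$ holds in all concept algebras if and only if $s^*\leftrightarrow t^*$ is valid in $K_t$. The translation has linear size.

{\bf Lower bound.} Let $\theta$ be a modal formula in negation normal form. Replace each subformula $\Diamond\chi$ by $\Diamond r\wedge\Box(\neg r\vee\chi)$, with a new variable $r$. The new formula implies the old one. Conversely, a model of the old formula becomes a model of the new one when each $r$ is interpreted by the truth set of $\chi$. So we may assume that $\Diamond$ is applied to variables only. Define a term $\widehat\theta$ by
\begin{gather*}
\widehat p=p^\wn,\qquad\widehat{\neg p}=p,\qquad\widehat{\chi\vee\chi'}=\widehat\chi\wedge\widehat{\chi'},\qquad\widehat{\chi\wedge\chi'}=\widehat\chi\vee\widehat{\chi'},\\
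\widehat{\Box\chi}=\widehat\chi^{\,\wo\wn},\qquad\widehat{\Diamond r}=r^\wo.
\end{gather*}
We claim that $\theta$ is satisfiable on a reflexive symmetric frame if and only if $\widehat\theta=1$ fails in some concept algebra.

Suppose first that the equation fails under some assignment. Let $W$ be the set of objects that lack at least one attribute; all other objects lie in every extent. Adjacency is reflexive and symmetric on $W$. Declare a variable true at the objects in its extent.

We show by induction that every object $g$ outside the extent of $\widehat\chi$ satisfies $\chi$. An object outside $x^\wn$ lies in $x$, which settles the case of a variable. The cases of $\neg p$, $\vee$ and $\wedge$ are immediate. If $g$ is outside $\widehat{\Box\chi}$, then $g$ lies in $\widehat\chi^{\,\wo}$. By (b), all objects adjacent to $g$ are then outside $\widehat\chi$, and so they satisfy $\chi$. If $g$ is outside $r^\wo$, then by (b) some adjacent object satisfies $r$. This completes the induction, and so $\theta$ is satisfiable.

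Conversely, take a model of $\theta$ on a reflexive symmetric frame. Let the objects be its points and the attributes its edges, loops included. Put $g\mathrel{R}m$ if $g$ is an endpoint of $m$. Adjacency is then the accessibility relation of the frame. Because of the loops, every set of objects is an extent by (a). So $\wedge$, $\vee$ and $\wn$ are intersection, union and complement. By (b) and induction, the extent of $\widehat\chi$ is the complement of the truth set of $\chi$. Hence $\widehat\theta\neq1$.

The reduction has linear size, and PSPACE is closed under complements. This proves the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} R. B\v{e}lohl\'avek. Concept lattices and order in fuzzy logic. \emph{Ann. Pure Appl. Logic} 128 (2004), 277--298.

\bibitem{CL} C.-C. Chen and I-P. Lin. The computational complexity of the satisfiability of modal Horn clauses for modal propositional logics. \emph{Theoret. Comput. Sci.} 129 (1994), 95--121.

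\bibitem{DKO} I. D\"untsch, L. Kwuida and E. Or{\l}owska. A discrete representation for dicomplemented lattices. \emph{Fund. Inform.} 156 (2017), 281--295.

\bibitem{GK1} B. Ganter and L. Kwuida. Representable weak dicomplementations on finite lattices. \emph{Contributions to General Algebra} 14 (2004), 63--72.

\bibitem{GK2} B. Ganter and L. Kwuida. Finite distributive concept algebras. \emph{Order} 23 (2006), 235--248.

\bibitem{Gold} R. Goldblatt. Semantic analysis of orthologic. \emph{J. Philos. Logic} 3 (1974), 19--35.

\bibitem{KT} A. Kurz and A. Tzimoulis. Canonical extensions of quantale-enriched categories. arXiv:2605.26809, 2026.

\bibitem{Kwuida} L. Kwuida. \emph{Dicomplemented Lattices: A Contextual Generalization of Boolean Algebras}. Dissertation, TU Dresden. Shaker Verlag, 2004.

\bibitem{KM} L. Kwuida and H. Machida. On the isomorphism problem of concept algebras. \emph{Ann. Math. Artif. Intell.} 59 (2010), 223--239. arXiv:1002.0910.

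\bibitem{LZ} H. Lai and D. Zhang. Concept lattices of fuzzy contexts: formal concept analysis vs.\ rough set theory. \emph{Internat. J. Approx. Reason.} 50 (2009), 695--707.

\bibitem{Monk} J. D. Monk. On representable relation algebras. \emph{Michigan Math. J.} 11 (1964), 207--210.

\bibitem{Shen} L. Shen. \emph{Adjunctions in Quantaloid-enriched Categories}. PhD thesis, Sichuan University, 2014.

\bibitem{Spaan} E. Spaan. The complexity of propositional tense logics. In \emph{Diamonds and Defaults}, Kluwer, 1993, 287--307.

\bibitem{Stubbe} I. Stubbe. Categorical structures enriched in a quantaloid: tensored and cotensored categories. \emph{Theory Appl. Categ.} 16 (2006), 283--306.

\bibitem{Wille} R. Wille. Boolean concept logic. In \emph{Conceptual Structures: Logical, Linguistic, and Computational Issues}, LNAI 1867, Springer, 2000, 317--331.

\end{thebibliography}

\end{document}
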